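# Average Fourier decay for curves, from Rolle's theorem and Plancherel's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brandolini, Gigante, Greenleaf, Iosevich, Seeger and Travaglini determined the spherical $L^q$ decay rate of the Fourier transform of a smooth measure on a curve. We give short, self-contained proofs of their upper and lower bounds. The upper bound uses one integration by parts, finite differences and Rolle's theorem, in place of Fourier restriction theory. The lower bounds, including the logarithmic ones, come from Plancherel's theorem, in place of stationary phase and Airy asymptotics. Below the last critical exponent we also remove the $R^\varepsilon$ loss for all smooth curves.

## 1. Results

Let $d\ge3$, let $I$ be a compact interval, and let $\gamma:I\to\mathbb R^d$ be $C^\infty$. Let $\chi$ be smooth and supported in the interior of $I$. For $R\ge2$ and $\omega\in S^{d-1}$ put
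$$
\phi(t)=R\langle\omega,\gamma(t)\rangle,\qquad F(\omega)=\int e^{i\phi(t)}\chi(t)\,dt,\qquad G_q(R)=\|F\|_q .
$$
Norms on the sphere refer to the uniform probability measure $\mathbb P$. Thus $F(\omega)=\widehat\mu(-R\omega)$, where $\mu=\gamma_*(\chi\,dt)$.

Fix $2\le K\le d$. For $1\le q\le\infty$ define
$$
q_k=\frac{k^2+k+2}{2},\qquad s_k(q)=\frac1k+\frac{k^2-k-2}{2kq},
$$
$$
\sigma_K(q)=\begin{cases}\min\{s_2(q),\dots,s_d(q)\},&K=d,\\ \min\{s_2(q),\dots,s_K(q),\,K/q\},&K<d.\end{cases}
$$
Call $q$ *critical* if $q=q_k$ for some $2\le k\le\min(K,d-1)$. Set
$$
B_q(R)=\begin{cases}R^{-\sigma_K(q)}(\log R)^{1/q},&q\text{ critical},\\ R^{-\sigma_K(q)},&\text{otherwise}.\end{cases}
$$
Implicit constants may depend on $\gamma$, $\chi$ and fixed exponents, but not on $R$, $\omega$, or the parameters $\delta$ and $n$ used below.

The main result of [6] is the following upper bound, together with its sharpness.

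**Theorem A** ([6, Theorem 1.2]). *Suppose $\gamma',\dots,\gamma^{(K)}$ are linearly independent at every point of $I$. Then $G_q(R)\lesssim R^{-\sigma}$ for all $1\le q\le\infty$ and $\sigma<\sigma_K(q)$.*

**Theorem B** (contains [6, Theorem 1.3]). *Suppose $\gamma'(t_0)\ne0$. Let $\chi\ge0$, $\chi\not\equiv0$, be supported sufficiently near $t_0$. Then, for large $R$,*
$$G_q(R)\gtrsim B_q(R),\qquad 2<q\le q_K .$$
*If $K=d$ or $\gamma^{(K+1)}\equiv0$, this holds for all $2<q\le\infty$.*

A short addition to the proof of Theorem A gives bounds with no loss.

**Theorem C.** *Under the hypothesis of Theorem A, $G_q(R)\lesssim B_q(R)$ in each of these cases:*

1. *$1\le q\le\infty$, and $\gamma$ is polynomial, or of finite type, or such that $\langle\omega,\gamma''\rangle$ has a uniformly bounded number of sign changes.*
2. *$1\le q<q_K$, with no further hypothesis.*

Here *finite type* means that, for some $L$, the vectors $\gamma',\dots,\gamma^{(L)}$ span $\mathbb R^d$ at every point.

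### Previous proofs

Marshall [11] treated nondegenerate curves for $d=3,4$.

In [6, §3], Theorem A is deduced from the oscillatory integral theorem of Bak and Lee [3], a variable coefficient version of Drury's restriction theorem [8]. The deduction uses a splitting of the sphere, interpolation, and induction on the number of derivatives. Bak, Oberlin and Seeger [4] later proved the endpoint version of the Bak–Lee theorem in dimensions at least three.

For finite type and polynomial curves, [6, §4] gives a second argument, based on the method of Arkhipov, Chubarikov and Karatsuba [1]; see [7] for a recent account of that method. This argument uses higher order van der Corput estimates, and again a splitting of the sphere, interpolation and induction. A remark in [6] notes that a further polynomial approximation would yield Theorem A.

The lower bounds occupy §§5–6 of [6]. They rest on perturbed asymptotics for $\int e^{i\lambda s^k}ds$ and for the Airy function, with separate constructions for the different cases.

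### What is new

The upper bound comes from a pointwise inequality $|F|\lesssim ND$. Here $D$ is the length of the longest interval on which the phase is essentially constant, and $N$ counts the intervals of monotonicity of $\phi'$. The function $D$ satisfies the sharp bounds, while $N$ is independent of $R$ and has finite moments of all orders. The proof needs no restriction theorem, higher order van der Corput lemma, polynomial approximation, splitting of the sphere or induction.

The lower bounds come from a single inequality, Proposition 4. It requires no pointwise lower bound for $F$, so cancellation between stationary points need not be analysed.

Theorem C(1) recovers Theorems 1.1(ii) and 1.4 of [6], and the appendix recovers the remaining Theorem 1.1(i). Two conclusions go beyond [6]:

- Theorem C(2) holds for all smooth curves satisfying the hypothesis of Theorem A. For $K=2$ it gives $G_q(R)\lesssim R^{-1/2}$ when $2<q<4$. In this range it answers the question, raised after Theorem 1.1 of [6], whether a logarithm is needed.
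- Theorem B needs no curvature hypothesis. For $K<d$ it gives the logarithm at $q=q_K$ without assuming $\gamma^{(K+1)}\equiv0$.

The restriction-theoretic proof has two by-products that are not part of the statement of Theorem A and are not claimed here. It uses a number of derivatives independent of $\sigma$, and it has no loss for general smooth curves when $K<d$ and $q>q_K$.

Several ingredients have precedents. The grid in Lemma 2 comes from [1], as it does in [6]. Comparing an oscillatory integral with the size of a stationary set, from above pointwise and from below on average, is the viewpoint of [5]. Lemma 3 adapts the argument of Nualart and Wschebor for moments of the number of zeros of a smooth random process; see [2, Chapter 3]. No result from these sources is assumed.

## 2. Proof of Theorem A

By a partition of unity, we may assume that $|I|\le1$ and that $I$ is so short that
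$$|v_1\wedge\dots\wedge v_K|\gtrsim1\quad\text{whenever } v_j\in\operatorname{conv}\gamma^{(j)}(I),\ 1\le j\le K.$$
For such vectors and any $a_j\in(0,\infty]$,
$$
\mathbb P\big(|\langle\omega,v_j\rangle|\le a_j\text{ for }1\le j\le K\big)\lesssim\prod_{j=1}^K\min(1,a_j).\tag{1}
$$
Indeed, the same inequalities hold on the cone joining this set to the origin. To bound the volume of that cone, use the $\langle x,v_j\rangle$ as $K$ of the $d$ coordinates.

Define two functions on the sphere:

- $D(\omega)$ is the largest $\delta>0$ such that $|\phi'|\le1/\delta$ on some subinterval of $I$ of length $\delta$.
- $N(\omega)\in\mathbb N\cup\{\infty\}$ is the least number of intervals into which $I$ can be cut so that $\phi'$ is monotone on each.

Both are semicontinuous, hence measurable. Note that $D\le1$ and that $N$ does not depend on $R$.

**Lemma 1.** $|F|\lesssim ND$.

*Proof.* Consider an interval on which $\phi'$ is monotone. The part where $|\phi'|\le1/(2D)$ is an interval, and its length is less than $2D$ by the definition of $D$. The rest consists of at most two intervals $J$. On each, $1/\phi'$ is monotone and bounded in absolute value by $2D$. Integration by parts gives
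$$\Big|\int_Je^{i\phi}\chi\Big|=\Big|\int_J(e^{i\phi})'\,\frac{\chi}{\phi'}\Big|\lesssim D\,(\|\chi\|_\infty+\|\chi'\|_1).$$
Now sum over the $N$ intervals of monotonicity. ∎

**Lemma 2.** *For $0<\delta\le1$,*
$$
\mathbb P(D\ge\delta)\lesssim m(\delta):=\frac1\delta\prod_{j=1}^K\min\Big(1,\frac1{R\delta^j}\Big).\tag{2}
$$
*Moreover, $\|D\|_q\lesssim B_q(R)$ for $1\le q\le\infty$.*

*Proof.* Let $h=\delta/K$. If $D\ge\delta$, then $|\phi'|\le1/\delta$ at $K$ consecutive points $t,t+h,\dots,t+(K-1)h$ of $I\cap h\mathbb Z$. Write $\Delta_hf(t)=f(t+h)-f(t)$, and for $1\le j\le K$ put
$$
v_j(t)=h^{1-j}\Delta_h^{j-1}\gamma'(t)=\int_{[0,1]^{j-1}}\gamma^{(j)}\big(t+h(u_1+\dots+u_{j-1})\big)\,du .
$$
The second expression shows that $v_j(t)\in\operatorname{conv}\gamma^{(j)}(I)$. The first shows that
$$
|\langle\omega,v_j(t)\rangle|\le\frac{(2/h)^{j-1}}{R\delta}\lesssim\frac1{R\delta^j},\qquad1\le j\le K.\tag{3}
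$$
There are $O(1/\delta)$ choices of $t$, so (1) gives (2).

If $K=d$, the left side of (3) is $\gtrsim1$ for some $j$. Hence $D\lesssim R^{-1/d}$ in that case. Together with $D\le 1$, this settles $q=\infty$.

For $q<\infty$, let $\delta_*=1$ if $K<d$, and $\delta_*=\min(1,CR^{-1/d})$ if $K=d$, with $C\ge1$ chosen so that $D\le\delta_*$. By (2),
$$
\|D\|_q^q\lesssim R^{-q/2}+\int_{R^{-1/2}}^{\delta_*}\delta^q\,m(\delta)\,\frac{d\delta}\delta.\tag{4}
$$
Cut the range of integration at the points $R^{-1/k}$, $2\le k\le K$. On the piece starting at $R^{-1/k}$,
$$
\delta^q\,m(\delta)=R^{-k}\delta^{\,q-q_k}.
$$
The value of $\delta^qm(\delta)$ is $R^{-qs_k(q)}$ at $\delta=R^{-1/k}$, and $R^{-K}$ at $\delta=1$. So its values at the ends of all the pieces are $\lesssim R^{-q\sigma_K(q)}$. The same is true of $R^{-q/2}$, since $s_2=1/2$.

A piece with $q\ne q_k$ contributes at most a constant times its larger end value. A piece with $q=q_k$ costs an extra factor $O(\log R)$, unless $k=d$, when the piece has bounded length with respect to $d\delta/\delta$. Thus (4) is $\lesssim B_q(R)^q$. ∎

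**Lemma 3.** *For all integers $M,n\ge1$, the set $\{N>n\}$ is covered by at most $n$ slabs*
$$
\{\omega:\ |\langle\omega,\gamma^{(K)}(s)\rangle|\le C_Mn^{-M}\},\qquad s\in I.\tag{5}
$$
*Consequently $\mathbb P(N>n)\lesssim_M n^{1-M}$, and $\|N\|_r<\infty$ for every $r<\infty$.*

*Proof.* By enlarging $C_M$ we may assume $n\ge M+K$. Cut $I$ into $\lfloor n/(M+K)\rfloor$ equal intervals, and let $g=\langle\omega,\gamma\rangle$.

If $N(\omega)>n$, then $g''$ has at least $n$ zeros. So one of the intervals, say $J$, contains $M+K$ of them. By Rolle's theorem, each $g^{(j)}$ with $K\le j<K+M$ vanishes somewhere in $J$. Therefore
$$
\sup_J|g^{(K)}|\le|J|\sup_J|g^{(K+1)}|\le\dots\le|J|^M\sup_J|g^{(K+M)}|\le C_Mn^{-M}.
$$
Take $s$ to be the left endpoint of $J$. The probability bound follows from (1). ∎

**Proof of Theorem A.** Let $q<p<\infty$ and $1/q=1/p+1/r$. The three lemmas and Hölder's inequality give
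$$
\|F\|_q\lesssim\|N\|_r\,\|D\|_p\lesssim B_p(R).
$$
Since $\sigma_K$ is continuous, the right side is $\lesssim R^{-\sigma}$ when $p$ is close enough to $q$.

For $q=\infty$, note that $F$ is bounded and $O(R)$-Lipschitz. So $|F|\ge\|F\|_\infty/2$ on a cap of radius $c\|F\|_\infty/R$, which gives $\|F\|_\infty^{p+d-1}\lesssim R^{d-1}\|F\|_p^p$. Apply the finite case with $p$ large. ∎

## 3. Proof of Theorem B

Let $e=\gamma'(t_0)/|\gamma'(t_0)|$. Shrink $I$ so that $\gamma'\neq0$ and $\big|\gamma'/|\gamma'|-e\big|\le1/4$ on $I$. Fix a compact interval $T$ of positive length on which $\chi>0$.

**Proposition 4.** *Let $2\le k\le d-1$. There are $\varepsilon,c>0$ such that, whenever*
$$
R\delta^k\ge1/\varepsilon\quad\text{and}\quad R\delta^{k+1}\le\varepsilon,\tag{6}
$$
*the function $F_\delta=F\,\mathbf 1_{\{|F|>c\delta\}}$ satisfies*
$$\|F_\delta\|_2^2\gtrsim R^{-k}\delta^{\,2-q_k}.$$

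*Proof.* We take $\varepsilon<1$, so (6) implies $\delta\le\varepsilon^2$ and $R\delta^2\ge1/\varepsilon$.

We shall take the Fourier transform of $F$ along a short arc of a random great circle. Choose an orthonormal pair $(\omega,v)$ uniformly at random, and put
$$
\omega_y=\omega\cos\frac y{R\delta}+v\sin\frac y{R\delta},\qquad \ell(t)=\langle v,\gamma(t)\rangle .
$$
For each $y$, the point $\omega_y$ is uniformly distributed on the sphere. Fix $\psi\in C_c^\infty(-1,1)$ with $\psi(0)=1$, and define
$$
Wf(\omega,v,t)=\int f(\omega_y)\,\psi(y)\,e^{-iy\ell(t)/\delta}\,dy .
$$
Call $(\omega,v,t)$ *good* if
$$
t\in T,\qquad\langle v,e\rangle\ge\tfrac12,\qquad|\phi^{(j)}(t)|\le\varepsilon\delta^{-j}\quad(1\le j\le k).
$$
The condition on $v$ ensures that $\ell'\approx1$ on $I$.

*Step 1: $|WF|\gtrsim\delta$ at good triples.* In this step the implicit constants do not depend on $\varepsilon$. Write
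$$
R\langle\omega_y,\gamma(s)\rangle=\phi(s)+y\,\ell(s)/\delta+E(y,s).
$$
Then $E=\partial_yE=0$ at $y=0$, and $|\partial_y^2E|\lesssim1/(R\delta^2)\le\varepsilon$. So $E$, $\partial_yE$ and $\partial_y^2E$ are $O(\varepsilon)$ for $|y|\le1$.

Insert the definition of $F$ into $WF$ and substitute $s=t+\delta u$:
$$
\frac{e^{-i\phi(t)}}{\delta}\,WF=\int\chi(s)\,e^{i(\phi(s)-\phi(t))}\left[\int\psi(y)\,e^{iE(y,s)}\,e^{iy(\ell(s)-\ell(t))/\delta}\,dy\right]du .
$$
Since $|\ell(s)-\ell(t)|/\delta\approx|u|$, two integrations by parts in $y$ show that the bracket is $O((1+|u|)^{-2})$. So the range $|u|>U$ contributes $O(1/U)$.

For $|u|\le U$ and $\varepsilon$ small, Taylor's formula gives
$$
\phi(s)-\phi(t)=O_U(\varepsilon),\qquad\frac{\ell(s)-\ell(t)}\delta=\ell'(t)u+O_U(\varepsilon),\qquad\chi(s)=\chi(t)+O_U(\varepsilon).
$$
The first estimate uses goodness for the terms of order at most $k$, and $R\delta^{k+1}\le\varepsilon$ for the remainder. Hence, up to an error $O(1/U)+O_U(\varepsilon)$, the whole integral equals
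$$
\chi(t)\int\Big[\int\psi(y)\,e^{iy\ell'(t)u}\,dy\Big]du=\frac{2\pi\chi(t)}{\ell'(t)}\gtrsim1,
$$
by Fourier inversion.

Fix $U$ large and then $\varepsilon$ small. We obtain $|WF|\ge c_0\delta$ at all good triples, for some $c_0>0$. Put $c=c_0/(2\|\psi\|_1)$. Since $|F-F_\delta|\le c\delta$,
$$
|WF_\delta|\ge c_0\delta/2\quad\text{at all good triples.}\tag{7}
$$

*Step 2: the good triples have measure $\gtrsim R^{-k}\delta^{1-q_k}$.* Fix $t\in T$. Choose orthonormal coordinates in which $\gamma^{(j)}(t)$ lies in the span of the first $j$ basis vectors, for each $j\le k$.

The numbers $a_j=\varepsilon/(R\delta^j)$ satisfy $a_1\le\dots\le a_k\le\varepsilon^2$. So the conditions on $\phi^{(j)}(t)$ hold whenever, for each $j\le k$, the $j$th coordinate of $\omega$ has absolute value at most a small constant times $a_j$. Because $k\le d-1$, this event has probability
$$\gtrsim a_1\cdots a_k\approx R^{-k}\delta^{1-q_k}.$$
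For these $\omega$ we have $|\langle\omega,e\rangle|\le\frac14+O(\varepsilon)\le\frac12$. Thus the projection of $e$ onto $\omega^\perp$ has length at least $\sqrt3/2$, and a proportion $\gtrsim1$ of the unit vectors $v\perp\omega$ satisfy $\langle v,e\rangle\ge\frac12$.

*Step 3: Plancherel.* If $\langle v,e\rangle\ge\frac12$, the substitution $\tau=\ell(t)/\delta$ and Plancherel's theorem give
$$
\int_T|WF_\delta(\omega,v,t)|^2\,dt\lesssim\delta\int|F_\delta(\omega_y)\,\psi(y)|^2\,dy .
$$
Integrate over these pairs $(\omega,v)$. On the left use (7) and Step 2. On the right, extend the integral to all pairs and use the uniform distribution of $\omega_y$. The result is
$$\delta^2\cdot R^{-k}\delta^{1-q_k}\lesssim\delta\,\|F_\delta\|_2^2 .\qquad∎$$

**Proof of Theorem B.** Let $2<q<\infty$ and $2\le k\le d-1$. By Fubini's theorem and Proposition 4,
$$
\|F\|_q^q\approx\int_0^\infty\delta^{q-2}\|F_\delta\|_2^2\,\frac{d\delta}\delta\gtrsim\int_{(\varepsilon R)^{-1/k}}^{(\varepsilon/R)^{1/(k+1)}}R^{-k}\delta^{\,q-q_k}\,\frac{d\delta}\delta .
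$$
For large $R$, the two ends of this integral give
$$G_q\gtrsim R^{-s_k(q)}\quad\text{and}\quad G_q\gtrsim R^{-s_{k+1}(q)}.$$
These two bounds also hold for $q=\infty$, since $F_\delta\not\equiv0$ forces $\|F\|_\infty>c\delta$. If $q=q_k$, the integrand is constant, and we get $G_q\gtrsim R^{-s_k(q)}(\log R)^{1/q}$.

The values $R^{-k}\delta^{q-q_k}$ increase with $\delta$ when $q>q_k$ and decrease when $q<q_k$. Comparing their end values shows that $\sigma_K(q_k)=s_k(q_k)$ at each critical exponent, and that $s_K(q)\le K/q$ when $q\le q_K$. This proves the theorem for $K=d$, and for $K<d$ when $q\le q_K$.

Finally, suppose $K<d$ and $\gamma^{(K+1)}\equiv0$. It remains to show that $G_q\gtrsim R^{-K/q}$. Here $\gamma'$ takes its values in a subspace $V$ of dimension $K$. With probability $\gtrsim R^{-K}$, the projection of $\omega$ onto $V$ has length at most $c'/R$. If $c'$ is small, then $\phi$ varies by at most $1$ on $I$ for these $\omega$. Hence $|F(\omega)|\ge\cos(1)\int\chi$, which gives the claim. ∎

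## 4. Proof of Theorem C

We return to the setting of Section 2.

**Case (1).** By Lemmas 1 and 2, it suffices to arrange that $N$ is bounded. This is immediate for polynomial curves and under the hypothesis on sign changes.

Suppose $\gamma$ is of finite type. Reparametrization preserves the span of the first $j$ derivatives, for each $j$. After localizing, rotating and reparametrizing, we may therefore assume that $\gamma(t)=(t,\Gamma(t))$, where $\Gamma'',\dots,\Gamma^{(L)}$ span $\mathbb R^{d-1}$ at every point.

Now $\phi''$ is a scalar multiple of $\langle\theta,\Gamma''\rangle$ for some unit vector $\theta\in\mathbb R^{d-1}$. If $\langle\theta,\Gamma''\rangle$ had $L$ zeros in $I$, Rolle's theorem would give $|\langle\theta,\Gamma^{(j)}\rangle|\le C|I|$ on $I$ for all $2\le j\le L$. After a further localization to short intervals, this contradicts the spanning property. Hence $N\le L$.

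**Case (2).** Intersect the coverings (3) and (5), and apply (1) to the vectors $v_1(t),\dots,v_{K-1}(t),\gamma^{(K)}(s)$. This gives
$$
\mathbb P(D\ge\delta,\ N>n)\lesssim_M\frac{n^{1-M}}\delta\prod_{j=1}^{K-1}\min\Big(1,\frac1{R\delta^j}\Big)=n^{1-M}\,m(\delta)\max(1,R\delta^K).
$$
Choose $0<\alpha<1$ with $q+K\alpha<q_K$, and then $M$ with $\alpha(M-1)\ge2q$. Taking a weighted geometric mean with (2), we get
$$
\mathbb P(D\ge\delta,\ N>n)\lesssim n^{-2q}\,m(\delta)\max(1,R\delta^K)^\alpha .
$$

Now repeat the computation (4) for $D\,\mathbf 1_{\{N>n\}}$. The first term becomes $R^{-q/2}\,\mathbb P(N>n)\lesssim n^{-2q}R^{-q/2}$. The factor $\max(1,R\delta^K)^\alpha$ affects only the last piece of the integral. There it leaves the initial value unchanged, and the exponent of $\delta$ becomes $q-q_K+K\alpha$, which is still negative. Therefore
$$\|D\,\mathbf 1_{\{N>n\}}\|_q\lesssim n^{-2}B_q(R).$$
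Since $|F|\lesssim ND=D+\sum_{n\ge1}D\,\mathbf 1_{\{N>n\}}$, summing over $n$ finishes the proof. ∎

## Appendix: the exponent $q=4$ when $K=2$

One statement of the four theorems in [6] is not covered above: the bound
$$G_q(R)\lesssim R^{-2/q}(\log R)^{1/q},\qquad q\ge4,$$
of Theorem 1.1(i), valid when $\gamma'$ and $\gamma''$ are everywhere independent. It is not needed for Theorems A–C. For completeness we prove it by a form of the classical fourth moment argument [9, 10]. Since $F$ is bounded, it suffices to treat $q=4$.

Localize as in Section 2, with $I=[-3\eta,3\eta]$, $\operatorname{supp}\chi\subset[-\eta,\eta]$ and $\eta$ small. Let $P$ be the orthogonal projection onto the span of $\gamma'(0)$ and $\gamma''(0)$.

If $|P\omega|\ge1/4$, then either $|\phi'|\gtrsim R$ throughout $I$ or $|\phi''|\gtrsim R$ throughout $I$. In the first case, integration by parts gives $|F|\lesssim R^{-1}$. In the second, $N=1$ and $D\lesssim R^{-1/2}$, so $|F|\lesssim R^{-1/2}$.

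It remains to bound $\int\beta|F|^4\,d\mathbb P$, where $\beta\ge0$ is smooth, equals $1$ for $|P\omega|\le1/4$, and vanishes for $|P\omega|\ge1/2$. Expand $|F|^4$ and write the four parameters as $t$, $t+a+b+u$, $t+a$, $t+b$. The phase is $R\langle\omega,x\rangle$, where
$$
x=\gamma(t)+\gamma(t+a+b+u)-\gamma(t+a)-\gamma(t+b)=u\,v_1+ab\,v_2
$$
for some $v_j\in\operatorname{conv}\gamma^{(j)}(I)$. Thus $|x|\approx|u|+|ab|$, and $|Px|\ge\frac34|x|$ if $\eta$ is small.

On the support of $\beta$, the spherical gradient of $\langle\omega,x\rangle$ therefore has size $\gtrsim|x|$. Three integrations by parts on the sphere give
$$
\int\beta|F|^4\,d\mathbb P\lesssim\iiint_{[-1,1]^3}\frac{du\,db\,da}{(1+R|u|+R|ab|)^3}\lesssim\frac1R\int_{-1}^1\min\Big(1,\frac1{R|a|}\Big)\,da\lesssim\frac{\log R}{R^2}.\qquad∎
$$
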